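\documentclass[a4paper, english, final]{scrartcl}

\title{Diagonal Couplings of Quantum\\Markov Chains and Property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\KOMAoptions{parskip=half, abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, bbm, mathtools}
\usepackage{enumitem}
\newlist{equivalence}{enumerate}{1}
\setlist[equivalence]{label=(\alph*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand*{\M}{\mathcal M}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cQ}{\mathcal Q}
\newcommand*{\cP}{\mathcal P}
\newcommand*{\cR}{\mathcal R}
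\newcommand*{\cA}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\renewcommand*{\H}{\mathfrak H}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\one}{\mathbbm 1}
\newcommand*{\hM}{\widehat{\M}}
\newcommand*{\tM}{\widetilde{\M}}
\newcommand*{\tN}{\widetilde{\cN}}
\newcommand*{\tQ}{\widetilde{\cQ}}
\newcommand*{\TD}{\hat T_\Delta}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\maketitle

\begin{abstract}
K\"ummerer and Schwieger proved that the diagonal coupling of a modular tensor dilation on $\B(\H)$ is successful if and only if the dilation is asymptotically complete. We determine the range of this theorem. Among von Neumann algebras with separable predual it holds exactly for those with a non-zero finite corner that has property~(T). Each of the other algebras carries an asymptotically complete dilation under which two independent copies never couple. With pointwise convergence in place of norm convergence, the theorem holds on all algebras. In both versions the modular condition follows from convergence and need not be assumed. We also find the optimal form of the quantum coupling inequality.
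\end{abstract}

\section{Introduction}

A stationary random dynamical system on a finite set can forget its initial state in two equivalent ways. The present state becomes a function of the noise alone, and two copies driven by the same noise meet. For quantum Markov chains the first property is the asymptotic completeness of B.\,K\"ummerer and H.\,Maassen \cite{KM}. It was related to synchronizing words in \cite{GKL} and to the preparation of states in \cite{GHK}. A quantum version of the second property is due to B.\,K\"ummerer and K.\,Schwieger \cite{KS}, who built on the diagonal states of R.\,Duvenhage \cite{Duv} and F.\,Fidaleo \cite{Fid}. Their main result \cite[Thm.\,6.7]{KS} says that the two properties agree on $\B(\H)$, provided that the dilation commutes with the modular groups. We know of no extension beyond this case. One obstacle is that a faithful state has a normal diagonal state on $\M\otimes\M'$ only if $\M$ is atomic \cite[Thm.\,3.1]{KS}.

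We remove this obstacle by working with all binormal states, and we then decide on which algebras the theorem is true. The answer, Theorem~\ref{thm:main}, is a dichotomy. If some corner $e\M e\neq0$ is finite and has property~(T), the theorem holds for every dilation. This covers all algebras with a minimal projection, and also factors such as $L(SL_3(\mathbb Z))$. If $\M$ has separable predual and no such corner, the theorem fails, even for a Markov operator that reaches equilibrium in one step. This happens for the hyperfinite $\mathrm{II}_1$ factor, for the free group factors, and for all algebras of type~III with separable predual.

What survives on every algebra is pointwise convergence to the diagonal state (Theorem~\ref{thm:pointwise}). This is a non-commutative analogue of the equivalence of endogeny and bivariate uniqueness of D.\,Aldous and A.\,Bandyopadhyay \cite{AB}.

Our counterexamples use ideas from the theory of property~(T). H.\,Tan \cite{Tan} used semicircular systems to produce almost central unitaries for factors without property~(T). J.\,Peterson and S.\,Popa \cite{PP} used infinite products of deformations, and testing a bimodule on fine partitions of unity goes back to S.\,Popa \cite{Po81}. A different description of property~(T) by binormal states is given by P.\,Jolissaint \cite{Jol}. The new step here is to turn a deformation into a dilation.

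Section~\ref{sec:couplings} sets up couplings on arbitrary algebras, and Section~\ref{sec:inequality} proves the optimal coupling inequality. The diagonal coupling is defined in Section~\ref{sec:diagonal}. Section~\ref{sec:convergence} contains the main theorem and the proof of its positive half. The negative half occupies Sections~\ref{sec:deformations} and~\ref{sec:never}. Examples in Section~\ref{sec:applications} show that the remaining hypotheses are needed.

\section*{Notations and Preliminaries}

Scalar products are linear in the first argument. The symbols $\otimes$ and $\odot$ denote the von Neumann and the algebraic tensor product. A von Neumann algebra $\M$ acts standardly on $L^2(\M)$, has center $Z(\M)$, and we put $\bar x:=JxJ\in\M'$. A normal state $\varphi$ has the standard vector $\xi_\varphi$, the seminorm $\norm x_\varphi:=\norm{x\xi_\varphi}$, and the opposite state $\varphi'$ on $\M'$. For a trace we write $\norm\cdot_2$. Homomorphisms are unital, normal and $^*$-preserving. A homomorphism that preserves given faithful normal states is \emph{modular} if it intertwines their modular groups.

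A \emph{bimodule} over $\M$ is a Hilbert space with commuting normal representations of $\M$ and $\M'$. We write $\eta x:=\overline{x^*}\eta$, and call $\eta$ \emph{central} if $x\eta=\eta x$ for all $x\in\M$. The vector functional of $\eta$ is $\omega_\eta$.

\section{Couplings \& Diagonal States}
\label{sec:couplings}

Let $\hM$ be the von Neumann algebra generated by $\M$ and $\M'$ on the direct sum of all cyclic bimodules. This is the maximal weak$^*$ tensor product of $\M$ and $\M'$, see \cite{Wie}. It contains $\M\odot\M'$ as a $\sigma$-weakly dense subalgebra and acts normally on every bimodule. If $\M$ is atomic, then $\hM=\M\otimes\M'$.

\begin{defn}
A \emph{coupling} is a normal state on $\hM$. Its \emph{marginals} are its restrictions to $\M$ and $\M'$. Couplings converge \emph{pointwise} if they converge on each element of $\M\odot\M'$. A projection $p\in\hM$ is \emph{diagonal} if $p\,(x\otimes\one-\one\otimes\overline{x^*})\,p=0$ for all $x\in\M$.
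\end{defn}

By the GNS construction, the couplings correspond to the states on $\M\odot\M'$ with normal marginals, which are the binormal states of \cite{EL}. They are also the states $\omega_\eta$ of unit vectors in bimodules. For a faithful normal state $\varphi$, the \emph{diagonal state} is the coupling $\varphi_\Delta:=\omega_{\xi_\varphi}$. Thus
\[
\varphi_\Delta(x^*\otimes\bar y)=\scal{Jy\xi_\varphi,\,x\xi_\varphi}.
\]
Its support in $\hM$ is denoted by $p_\Delta$.

\begin{lemma}\label{lem:support}
The projection $p_\Delta$ is diagonal. For each $a\in\hM$ there is $z\in Z(\M)$ with $\norm z\le\norm a$ and $p_\Delta(a-z\otimes\one)p_\Delta=0$.
\end{lemma}
\begin{proof}
Put $Z:=Z(\M)$. The representation on $L^2(\M)$ maps $\hM$ onto $Z'$ and is faithful on $p_\Delta\hM p_\Delta$. It maps $p_\Delta$ to the projection $q$ onto the closure of $Z\xi_\varphi$. The algebra $Zq\cong Z$ has a cyclic vector, so it is maximal abelian and $qZ'q=Zq$. This gives the second claim. For $z\in Z$, both $\scal{xz\xi_\varphi,\xi_\varphi}$ and $\scal{\overline{x^*}z\xi_\varphi,\xi_\varphi}$ equal $\varphi(xz)$. Hence $qxq=q\overline{x^*}q$.
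\end{proof}

The next lemma is essentially known, see \cite{AC} and \cite[Prop.\,2.5]{KS}.

\begin{lemma}\label{lem:modular}
Let $\beta:(\M,\varphi)\to(\cN,\chi)$ be a homomorphism that preserves faithful normal states, and let $V$ be the isometry $x\xi_\varphi\mapsto\beta(x)\xi_\chi$. The following are equivalent:
\begin{equivalence}
\item $\beta$ is modular.
\item $JV=VJ$.
\item $\chi_\Delta\bigl(\beta(x)\otimes\overline{\beta(y)}\bigr)=\varphi_\Delta(x\otimes\bar y)$ for all $x,y\in\M$.
\end{equivalence}
\end{lemma}
\begin{proof}
Condition (c) says $V^*JV=J$. Then $V^*$ is isometric on the range of $JV$, so this range lies in that of $V$, and (b) follows. Clearly (b) implies (c). Since $\beta$ preserves adjoints, $VJ\Delta_\varphi^{1/2}\subseteq J\Delta_\chi^{1/2}V$. Hence (b) is equivalent to $V\Delta_\varphi^{1/2}\subseteq\Delta_\chi^{1/2}V$, that is, to $V\Delta_\varphi^{it}=\Delta_\chi^{it}V$ for all $t$.
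\end{proof}

\section{The Optimal Quantum Coupling Inequality}
\label{sec:inequality}

In the situation of the next theorem, \cite[Sec.\,4]{KS} gives the bounds $4\sqrt{1-t}$ and $2(1+\sqrt t)\sqrt{1-t}$. The exact bound is as follows.

\begin{thm}\label{thm:QCI}
Let $\omega$ be a coupling with marginals $\varphi_1$ and $\varphi_2'$, and let $p$ be a diagonal projection with $t:=\omega(p)\ge\frac12$. Then
\[
\norm{\varphi_1-\varphi_2}\le4\sqrt{t(1-t)}.
\]
For every $t\in[\frac12,1]$ equality is attained on $M_2$.
\end{thm}
\begin{proof}
Let $a=a^*\in\hM$ with $pap=0$. Write $\omega=\omega_\eta$ and put $c:=2t-1$ and $\eta_\pm:=\eta\pm\sqrt{c/t}\;p\eta$. Then $\omega(a)=\operatorname{Re}\scal{a\eta_+,\eta_-}$ and $\norm{\eta_+}^2\norm{\eta_-}^2=(1+c)^2-4ct=4t(1-t)$. Therefore
\begin{equation}\label{eq:offdiag}
\abs{\omega(a)}\le2\norm a\sqrt{t(1-t)}.
\end{equation}
The inequality follows with $a=x\otimes\one-\one\otimes\bar x$, where $x$ runs through the self-adjoint contractions.

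For equality, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, viewed as Hilbert--Schmidt operators. The projection $p$ onto $\C\sigma_3$ is diagonal, and $\eta:=\sqrt{t/2}\,\sigma_3+i\sqrt{(1-t)/2}\,\sigma_1$ satisfies $\omega_\eta(p)=t$. The densities of $\varphi_1$ and $\varphi_2$ differ by $\eta\eta^*-\eta^*\eta=2\sqrt{t(1-t)}\,\sigma_2$, which has trace norm $4\sqrt{t(1-t)}$.
\end{proof}

\begin{rmk}
For $t<\frac12$ only the trivial bound $2$ holds. To see this, take the above vector for $t=\frac12$ and rotate the range of $p$ from $\C\sigma_3$ to $\C\sigma_2$.
\end{rmk}

\section{The Diagonal Coupling of a Tensor Dilation}
\label{sec:diagonal}

A \emph{dilation} on $\M$ consists of a von Neumann algebra $\cC$, faithful normal states $\varphi$ on $\M$ and $\psi$ on $\cC$, and a homomorphism $\Gamma:\M\to\M\otimes\cC$ with $(\varphi\otimes\psi)\circ\Gamma=\varphi$. Its Markov operator is $T:=(\Id\otimes\psi)\circ\Gamma$. We do not assume that $\Gamma$ is modular or that any algebra is atomic.

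Put $\Gamma_1:=\Gamma$ and $\Gamma_{n+1}:=(\Gamma\otimes\Id)\circ\Gamma_n$. Write $\psi_n:=\psi^{\otimes n}$, $\xi_n:=\xi_{\psi_n}$ and $K_n:=(\varphi\otimes\Id)\circ\Gamma_n$. As in \cite{KM,GKL,KS}, the dilation is \emph{asymptotically complete} if
\[
\norm{\Gamma_n(x)-\one\otimes K_n(x)}_{\varphi\otimes\psi_n}\longrightarrow0\qquad(x\in\M).
\]

If $\H$ is a bimodule, then so is $\H\otimes L^2(\cC)$, with $x\otimes\bar y$ acting as $\Gamma(x)\overline{\Gamma(y)}$. Taking for $\H$ the defining representation of $\hM$, we obtain a homomorphism $\hat\Gamma:\hM\to\hM\otimes\B(L^2(\cC))$.

\begin{defn}
The \emph{diagonal coupling} is the unital completely positive normal map $\TD:=(\Id\otimes\omega_{\xi_\psi})\circ\hat\Gamma$ on $\hM$. It is \emph{successful} if $\TD^n(p_\Delta)\to\one$ $\sigma$-strongly.
\end{defn}

For atomic algebras this is the operator of \cite{KS}. It acts as $T$ on the first marginal and as the opposite map of $T$ on the second. By induction,
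\begin{equation}\label{eq:iterate}
\omega_\eta\bigl(\TD^n(x\otimes\bar y)\bigr)=\scal[\big]{\Gamma_n(x)\overline{\Gamma_n(y)}\,(\eta\otimes\xi_n),\;\eta\otimes\xi_n}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The state $\varphi_\Delta$ is invariant for $\TD$ if and only if $\Gamma$ is modular.
\item On the couplings with marginals $\varphi$ and $\varphi'$, the map $\omega\mapsto\omega\circ\TD$ is continuous for pointwise convergence.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is Lemma~\ref{lem:modular}. For part 2, let $\omega_\eta$ have these marginals and let $a,b\in\M\otimes\cC$. Then $\abs{\scal{a^*\bar b\,(\eta\otimes\xi_\psi),\eta\otimes\xi_\psi}}\le\norm a_{\varphi\otimes\psi}\norm b_{\varphi\otimes\psi}$. In \eqref{eq:iterate} with $n=1$ we may therefore approximate $\Gamma(x^*)$ and $\Gamma(y)$ by elements of $\M\odot\cC$, uniformly in $\eta$.
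\end{proof}

\section{Convergence of the Diagonal Coupling}
\label{sec:convergence}

We begin with two results that hold on every algebra.

\begin{thm}\label{thm:pointwise}
For every dilation the following are equivalent:
\begin{equivalence}
\item $\Gamma$ is asymptotically complete and modular.
\item $\omega\circ\TD^n\to\varphi_\Delta$ pointwise for every coupling $\omega$.
\item $(\varphi\otimes\varphi')\circ\TD^n\to\varphi_\Delta$ pointwise.
\item $\varphi_\Delta$ is invariant for $\TD$, and no other coupling is.
\end{equivalence}
\end{thm}
\begin{proof}
Let $V_n$ be the isometry of $\Gamma_n$, let $p_\varphi$ be the projection onto $\C\xi_\varphi$, and put $A_n:=V_n^*(p_\varphi\otimes\one)V_n$. These operators are the iterates of $p_\varphi$ under the extended dual transition operator of \cite{GKL}. They increase, because $V_1\xi_\varphi=\xi_\varphi\otimes\xi_\psi$ gives $A_1\ge p_\varphi$. For $\delta_n(x):=\Gamma_n(x)-\one\otimes K_n(x)$ we have
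\[
\norm{\delta_n(x)}^2_{\varphi\otimes\psi_n}=\scal{(\one-A_n)x\xi_\varphi,x\xi_\varphi}.
\]
So asymptotic completeness means $A_n\to\one$ weakly. If $\Gamma$ is modular, then \eqref{eq:iterate} and Lemma~\ref{lem:modular} give the following instance of the duality \cite[Thm.\,6.5]{KS}:
\begin{equation}\label{eq:duality}
(\varphi\otimes\varphi')\bigl(\TD^n(x^*\otimes\bar y)\bigr)=\scal{A_nJy\xi_\varphi,\,x\xi_\varphi}.
\end{equation}

(a)$\Rightarrow$(b): The positive elements $(\Id\otimes\psi_n)(\delta_n(x)^*\delta_n(x))$ are bounded and tend to zero under the faithful state $\varphi$. Hence they tend to zero $\sigma$-weakly. For every bimodule vector $\eta$ it follows that $\delta_n(x)(\eta\otimes\xi_n)\to0$, and likewise $\overline{\delta_n(y)}(\eta\otimes\xi_n)\to0$. By \eqref{eq:iterate}, every coupling $\omega$ satisfies
\[
\omega\bigl(\TD^n(x\otimes\bar y)\bigr)-\scal{K_n(x)\overline{K_n(y)}\xi_n,\xi_n}\longrightarrow0.
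\]
The second term does not depend on $\omega$. Now compare with the invariant coupling $\varphi_\Delta$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): By Lemma~\ref{lem:basic} the limit $\varphi_\Delta$ is invariant and $\Gamma$ is modular. Then \eqref{eq:duality} gives $A_n\to\one$.

Conditions (a) and (b) together imply (d). If (d) holds, then $\Gamma$ is modular, and by \eqref{eq:duality} the sequence in (c) has a pointwise limit. This limit has marginals $\varphi$ and $\varphi'$, so it is a coupling. By Lemma~\ref{lem:basic} it is invariant, and hence equal to $\varphi_\Delta$.
\end{proof}

\begin{prop}\label{prop:success}
For every dilation the following are equivalent, and they imply that $\Gamma$ is asymptotically complete:
\begin{equivalence}
\item $\TD$ is successful.
\item $\norm{\omega\circ\TD^n-\varphi_\Delta}\to0$ for every coupling $\omega$.
\item $\Gamma$ is modular and the fixed space of $\TD$ is $\C\one$.
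\end{equivalence}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b): Let $\varphi_1$ be the first marginal of $\omega$. Theorem~\ref{thm:QCI}, applied to $(\varphi_1\otimes\varphi')\circ\TD^n$, gives $\norm{\varphi_1\circ T^n-\varphi}\to0$. For a contraction $a\in\hM$ take $z$ from Lemma~\ref{lem:support}, so that $\varphi_\Delta(a)=\varphi(z)$. By \eqref{eq:offdiag}, applied to real and imaginary parts, $\omega(\TD^n(a))-\varphi_1(T^n(z))\to0$ uniformly in $a$. This proves (b).

(b)$\Rightarrow$(c): Theorem~\ref{thm:pointwise} shows that $\Gamma$ is modular and asymptotically complete. A fixed point $a$ satisfies $\omega(a)=\varphi_\Delta(a)$ for all $\omega$, so it is scalar.

(c)$\Rightarrow$(a): Invariance of $\varphi_\Delta$ gives $\TD(p_\Delta)\ge p_\Delta$. So $\TD^n(p_\Delta)$ increases to a fixed point, which is scalar and dominates $p_\Delta$.
\end{proof}

It remains to decide when pointwise convergence improves to norm convergence. We use property~(T) in the form given in \cite[Sec.\,4]{Po06}. For $\mathrm{II}_1$ factors it is the property of A.\,Connes and V.\,Jones \cite{CJ}.

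\begin{defn}
Let $\tau$ be a faithful normal tracial state on $\cN$. A net of vectors $\chi_i$ in $\cN$-bimodules is \emph{almost central} if $\norm{x\chi_i-\chi_ix}\to0$ for all $x\in\cN$ and the marginals of $\omega_{\chi_i}$ converge in norm to $\tau$ and $\tau'$. The pair $(\cN,\tau)$ has \emph{property~(T)} if for every such net the distance from $\chi_i$ to the central vectors tends to zero.

A \emph{Kazhdan corner} of $\M$ is an algebra $e\M e$, with a projection $e\neq0$, that has property~(T) for some $\tau$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\M$ be a von Neumann algebra.
\begin{enumerate}
\item If $\M$ has a Kazhdan corner, then for every dilation on $\M$ the following are equivalent:
\begin{equivalence}
\item $\Gamma$ is asymptotically complete and modular.
\item $\TD$ is successful.
\item $\norm{\omega\circ\TD^n-\varphi_\Delta}\to0$ for every coupling $\omega$.
\item $\Gamma$ is modular and the fixed space of $\TD$ is $\C\one$.
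\end{equivalence}
\item If $\M$ has separable predual and no Kazhdan corner, then there is an asymptotically complete modular dilation on $\M$ with $T=\varphi(\cdot)\one$ and
\[
(\varphi\otimes\varphi')\bigl(\TD^n(p_\Delta)\bigr)=0\qquad\text{for all }n.
\]
If $\M$ is finite, then $\varphi$ may be any faithful normal tracial state, and $\psi$ may be chosen tracial.
\end{enumerate}
\end{thm}

\begin{rmk}
A minimal projection gives the Kazhdan corner $\C$, so part~1 contains \cite[Thm.\,6.7]{KS}. The theorem classifies algebras. We do not determine which individual non-tracial states $\varphi$ can occur in part~2.
\end{rmk}

Part 1 rests on the following lemma.

\begin{lemma}\label{lem:corner}
Let $e\M e$ be a Kazhdan corner and let $z$ be the central support of $e$. If a sequence of couplings $\omega_n$ converges pointwise to $\varphi_\Delta$, then $\sup_n\omega_n(p_\Delta)\ge\varphi(z)$.
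\end{lemma}
\begin{proof}
Put $\cN:=e\M e$ and $\xi:=\xi_\varphi$, and let $\zeta\in L^2(\cN)=eL^2(\M)e$ be the standard vector of $\tau$. Fix $b\in\M\odot\M'$, and choose $a_i\in(e\otimes\bar e)(\M\odot\M')$ with $a_i\xi\to\zeta$.

For fixed $i$, the marginals of $\omega_n(a_i^*\cdot a_i)$ converge weakly in the preduals to those of $\omega_{a_i\xi}$. By Mazur's theorem, suitable convex combinations converge in norm. So there are unit vectors $\eta_i$ in bimodules $\H_i$ with the following properties:
\begin{itemize}
\item $\omega_{\eta_i}$ is a convex combination of the $\omega_n$ with $n\ge i$.
\item For $\chi_i:=a_i\eta_i$, the marginals of $\omega_{\chi_i}$ are within $1/i$ of those of $\omega_{a_i\xi}$.
\item $\norm{c\eta_i}\le\norm{c\xi}+1/i$ for $c=ba_i-z\otimes\one$ and for $c=a_i-a_k$ with $k\le i$.
\end{itemize}
Since $\omega_{\eta_i}\to\varphi_\Delta$ pointwise and $\zeta$ is $\cN$-central, we get for $x\in\cN$ and every $k$
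\[
\limsup\nolimits_i\norm{x\chi_i-\chi_ix}\le2\norm x\norm{\zeta-a_k\xi}+\norm{x(a_k\xi)-(a_k\xi)x}\le4\norm x\norm{\zeta-a_k\xi}.
\]
Thus $(\chi_i)$ is almost central for $\cN$. By property~(T) there are $\cN$-central vectors $\chi_i^0\in e\H_ie$ with $\norm{\chi_i-\chi_i^0}\to0$.

The functional of an $\cN$-central vector $\chi\in e\H_ie$ on $\hM$ is determined by its restriction to $\cN$, because $\scal{x\chi y,\chi}=\scal{exeye\,\chi,\chi}$ for $x,y\in\M$. This restriction is a normal trace. Let $\zeta_i\in L^2(\cN)$ be the standard vector of the trace that belongs to $\chi_i^0$. It is $\cN$-central too, so $\omega_{\chi_i^0}=\omega_{\zeta_i}$ on $\hM$. The traces converge to $\tau$ in norm, hence $\zeta_i\to\zeta$ by the Powers--St{\o}rmer inequality. It follows that $\norm{p_\Delta b\chi_i}\to\norm{p_\Delta b\zeta}$. As $z\otimes\one$ is central in $\hM$,
\[
\liminf\norm{p_\Delta\eta_i}\ge\liminf\norm{p_\Delta z\eta_i}\ge\norm{p_\Delta b\zeta}-\norm{b\zeta-z\xi}\ge\norm{z\xi}-2\norm{b\zeta-z\xi}.
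\]
The vectors $b\zeta$ are dense in $zL^2(\M)$, so the last term can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By Proposition~\ref{prop:success}, only (a)$\Rightarrow$(b) is left. Under (a), the sequence $\TD^n(p_\Delta)$ increases to a fixed point $h$. Theorem~\ref{thm:pointwise} and Lemma~\ref{lem:corner} give $\omega(h)\ge c:=\varphi(z)>0$ for every coupling $\omega$, that is, $h\ge c\one$. Together with $p_\Delta\le h\le\one$ this yields $h\ge p_\Delta+c(\one-p_\Delta)$. Applying $\TD^n$ and passing to the limit, we obtain $h\ge h+c(\one-h)$. So $h=\one$.
\end{proof}

\section{Deformations of Algebras without Kazhdan Corners}
\label{sec:deformations}

Let $\alpha,\beta$ be homomorphisms from an algebra $\B$ into a tracial algebra. We put
\[
\kappa_{\B}(\alpha,\beta):=\inf\bigl\{\norm c_2\;\big|\;c\in\operatorname{conv}\{\alpha(u)\beta(u)^*\mid u\in\B\text{ unitary}\}\bigr\}.
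\]
The $\norm\cdot_2$-closure of this convex hull has a unique element $a$ of minimal norm. It is the orthogonal projection of $\one$ onto the fixed vectors of the maps $c\mapsto\alpha(u)c\beta(u)^*$. In particular, $a$ is a contraction with $\alpha(y)a=a\beta(y)$ for all $y\in\B$. Note that $\kappa_\B$ is symmetric.

\begin{defn}
A \emph{deformation} of $(\M,\varphi)$ consists of a modular inclusion $(\M,\varphi)\subseteq(\tM,\tilde\varphi)$ and a sequence of $\tilde\varphi$-preserving automorphisms $\theta_j$ of $\tM$ with $\norm{\theta_j(x)-x}_{\tilde\varphi}\to0$ for all $x\in\M$. It is \emph{detectable} if there are an algebra $\cD$ with a faithful normal state $\rho$ and a von Neumann subalgebra $\cQ$ of the centralizer of $\varphi\otimes\rho$ such that
\[
\kappa_\cQ(\Id,\theta_j\otimes\Id)\longrightarrow0.
\]
Here the target algebra is the centralizer of $\tilde\varphi\otimes\rho$.
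\end{defn}

\begin{prop}\label{prop:deformation}
If $\M$ has separable predual and no Kazhdan corner, then $(\M,\varphi)$ has a detectable deformation for some faithful normal state $\varphi$. If $\M$ is finite, then $\varphi$ may be any faithful normal tracial state, with $\tilde\varphi$ tracial and $\cD=\C$.
\end{prop}

We treat finite algebras and algebras of type~III separately. The last step of the first lemma follows \cite[Thm.\,1.1]{Tan}. It uses the following consequence of D.\,Shlyakhtenko's construction \cite{Sh} (see also \cite[Sec.\,2.1]{Tan}). Let $\chi$ be a vector in a bimodule over $(\cN,\tau)$ with $\norm{x\chi},\norm{\chi x}\le c\norm x_2$ for all $x$, and let $\bar\chi$ be the corresponding vector in the contragredient bimodule. Then some tracial extension of $\cN$ contains an element $s=s^*$ with $\norm s\le4c$ such that $x(\chi\oplus\bar\chi)y\mapsto xsy$ extends to an isometry for $\norm\cdot_2$.

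\begin{lemma}\label{lem:finite}
Let $(\cN,\tau)$ be a tracial algebra with separable predual and no Kazhdan corner. Then $(\cN,\tau)$ has a detectable deformation with $\tilde\varphi$ tracial, $\cD=\C$ and $\cQ=\cN$.
\end{lemma}
\begin{proof}
For an element $w$ of a tracial extension $\tN$ of $\cN$, let $E(w)$ be its conditional expectation onto $\cN'\cap\tN$. This is the element of minimal norm in the closed convex hull of the $uwu^*$, with $u\in\cN$ unitary. It does not change when $\tN$ is enlarged. For unitary $w$ put
\[
z(w):=E_\cN\bigl(E(w)^*E(w)\bigr)\in Z(\cN),\qquad0\le z(w)\le\one.
\]
For finite $F\subseteq\cN$ and $\varepsilon>0$, let $S_{F,\varepsilon}$ be the $\sigma$-weak closure of the set of all $z(w)$ with $\norm{[w,x]}_2<\varepsilon$ for $x\in F$, where the extension may vary. The intersection $S$ of these sets is compact and contains $\one$. It consists of the limits of $z(w_i)$ along \emph{almost commuting} nets of unitaries, by which we mean $\norm{[w_i,x]}_2\to0$ for all $x\in\cN$.

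\emph{Step 1: $S$ is closed under products.} Let $(w_i)$ be almost commuting with $z(w_i)\to z$, and let $w$ be a fixed unitary. We form $ww_i$ in the free product of the two extensions with amalgamation over $\cN$. For a convex combination $\sum_k\lambda_ku_kwu_k^*$ close to $E(w)$, we have
\[
E(ww_i)=E\Bigl(\sum\nolimits_k\lambda_ku_kww_iu_k^*\Bigr),
\]
and $w_i$ asymptotically commutes with the $u_k$. Hence $\norm{E(ww_i)-E(w)E(w_i)}_2\to0$. By freeness,
\[
E_\cN\bigl(E(w_i)^*E(w)^*E(w)E(w_i)\bigr)=E_\cN\bigl(E(w_i)^*z(w)E(w_i)\bigr)=z(w)z(w_i).
\]
So $z(ww_i)\to z(w)z$. This shows $S_{F,\varepsilon}\,z\subseteq S_{F,\varepsilon}$ for all $F$ and $\varepsilon$, and therefore $Sz\subseteq S$.

\emph{Step 2: $0\in S$.} Let $z_0$ minimize $\tau$ on $S$, and let $f$ be its support. For $z\in S$, Step~1 gives $\tau(z_0(\one-z))\le0$, so $fz=f$. Every almost commuting net of unitaries therefore satisfies
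\begin{equation}\label{eq:gap}
\norm{f(w_i-E(w_i))}_2^2=\tau\bigl(f-fz(w_i)\bigr)\longrightarrow0.
\end{equation}
Suppose $f\neq0$, and let $(\chi_i)$ be an almost central net for $\cN f$ with its normalized trace. Cut $\chi_i$ on both sides by the spectral projections for $[0,2]$ of the densities of its marginals. This changes $\chi_i$ by vectors that tend to zero. So we may assume $\norm{x\chi_i},\norm{\chi_ix}\le c\norm x_2$ with $c$ independent of $i$.

The associated elements $s_i$ satisfy $fs_i=s_i$ and $\norm{[s_i,x]}_2\to0$ for $x\in\cN$. By functional calculus, $s_i/4c$ is the real part of a unitary $w_i$, where the net $(w_i)$ is almost commuting. Now \eqref{eq:gap}, applied to $w_i$ and $w_i^*$, gives $\norm{s_i-E(s_i)}_2\to0$. Projecting $E(s_i)$ onto the bimodule generated by $s_i$, we see that the distance from $\chi_i$ to the central vectors tends to zero. So $\cN f$ is a Kazhdan corner, a contradiction. Hence $z_0=0$.

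By separability there is thus an almost commuting sequence $(w_j)$ with $\norm{E(w_j)}_2\to0$. Place it in the amalgamated free product of its extensions, and put $\theta_j:=\Ad w_j$. Then $\kappa_\cN(\Id,\theta_j)=\norm{E(w_j)}_2\to0$.
\end{proof}

For type~III we use four published facts. All algebras in them have separable predual.
\begin{enumerate}[label=(\roman*)]
\item A factor of type $\mathrm{III}_0$ has a faithful normal state whose modular operator is diagonalizable with rational eigenvalues \cite[Sec.\,1]{Co74}.
\item A factor of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, contains the Araki--Woods factor $R_\infty\cong R_{1/2}\otimes R_{1/3}$ as the range of a faithful normal conditional expectation. This is \cite[Thm.\,3.5]{HM}, since the flow of weights has an invariant normal state.
\item For a factor of type~III, the group of those $t$ for which $\sigma_t^\varphi$ is inner is not all of $\R$ \cite[Sec.\,1.3]{Co73}.
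\item The factors of type~III form a Borel set for the Effros Borel structure \cite{Nie}.
\end{enumerate}

\begin{lemma}\label{lem:typeIII}
If $\M$ is of type~III and has separable predual, then $(\M,\varphi)$ has a detectable deformation for some $\varphi$.
\end{lemma}
\begin{proof}
Fix a sequence $(q_k)$ in which each positive rational occurs infinitely often. By (i) and (ii), every factor of type~III with separable predual has a faithful normal state $\varphi$ and contractions $a_k$, possibly zero, such that
\begin{equation}\label{eq:eigen}
\varphi(a_k\,\cdot\,)=q_k\,\varphi(\,\cdot\,a_k)\quad\text{for all }k,\qquad\{a_k,a_k^*\mid k\in\mathbb N\}''\text{ is a factor of type III}.
\end{equation}
The first condition means $\sigma_t^\varphi(a_k)=q_k^{it}a_k$.

Write $\M=\int^\oplus\M_s\,d\mu(s)$, with a probability measure $\mu$ and type~III factors $\M_s$ on a fixed separable Hilbert space. Each normal state on $\M_s$ is a vector state. Consider the triples $(s,\zeta,(a_k))$ in which $\zeta$ is a separating unit vector for $\M_s$ and the contractions $a_k\in\M_s$ satisfy \eqref{eq:eigen} for $\omega_\zeta$. By (iv) they form a Borel set. The Jankov--von Neumann theorem gives a measurable section, which is Borel off a null set. We obtain a faithful normal state $\varphi=\int\varphi_s\,d\mu(s)$ and elements $a_k\in\M$ with $\sigma_t^\varphi(a_k)=q_k^{it}a_k$. Together with $Z(\M)$ they generate a $\sigma^\varphi$-invariant subalgebra $\cP=\int^\oplus\cP_s\,d\mu(s)$, where each $\cP_s$ is a factor of type~III.

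The set of pairs $(s,t)$ for which $\sigma_t^{\varphi_s}$ restricts to an inner automorphism of $\cP_s$ is analytic. For fixed $s$ its section is a proper subgroup of $\R$ by (iii), hence a null set. By Fubini's theorem there are $t_j\to0$ such that $\sigma_{t_j}^{\varphi_s}$ is outer on $\cP_s$ for almost every $s$. Put $\tM:=\M$ and $\theta_j:=\sigma^\varphi_{t_j}$.

Let $(\cD,\rho)$ be the infinite tensor power of $(\B(\ell^2),\rho_0)$, where $\rho_0$ is faithful and every positive rational is a ratio of two eigenvalues of its density. Let $\cQ$ be the centralizer of $\cP\otimes\cD$. Suppose that $a\in\cQ$ satisfies $ya=a\,(\theta_j\otimes\Id)(y)$ for all $y\in\cQ$. The finite permutations of the tensor factors of $\cD$ are implemented by unitaries in the centralizer of $\rho$, and $a$ commutes with these. The only permutation invariant vectors in $L^2(\cD)$ are the multiples of $\xi_\rho$, so $a\in\cP\otimes\one$.

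For each $k$ there is a matrix unit $d_k\in\B(\ell^2)\subseteq\cD$ with $a_k\otimes d_k\in\cQ$. Taking this element and its adjoint for $y$, we find $xa=a\theta_j(x)$ for all $x\in\cP$. Outerness forces $a=0$. Thus $\kappa_\cQ(\Id,\theta_j\otimes\Id)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deformation}]
The finite case is Lemma~\ref{lem:finite}. In general, $\M$ is the direct sum of a finite algebra, an algebra $\cN\otimes\B(\ell^2)$ with $\cN$ finite, and an algebra of type~III. Neither the first summand nor $\cN$ has a Kazhdan corner. On the second summand, tensor the deformation of $\cN$ with the identity of $\B(\ell^2)$, use a product state, and keep $\cQ=\cN$. Now take the direct sum of the three deformations and of the three algebras $\cQ$, with $\cD$ from Lemma~\ref{lem:typeIII}. The number $\kappa^2$ of the sum is a convex combination of those of the summands.
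\end{proof}

\section{Dilations that Never Couple}
\label{sec:never}

We now turn a detectable deformation into a dilation. The dilation measures an observable with values in a Cantor set, and then moves the whole system into the environment by an embedding that depends on the outcome. Two different outcomes lead to new outcomes that are closer on average, but almost surely still different.

Fix a detectable deformation of $(\M,\varphi)$, where $\M$ has separable predual. Let $\cR$ be the tracial infinite tensor power of $M_2$, and let $\cR_m$ be the product of its first $m$ factors. We replace $\cD$ by $\cD\otimes\cR$, keeping the names $\cD$, $\rho$ and $\cQ$. Then $\cQ\otimes\cR$ lies in the centralizer of $\varphi\otimes\rho$. Let $(\tQ,\tau)$ be the centralizer of $\tilde\varphi\otimes\rho$, and let $G$ be the group of $\tilde\varphi$-preserving automorphisms of $\tM$. Maps on $\M$ or $\tM$ are tacitly tensored with the identity of $\cD$.

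\begin{lemma}\label{lem:kappa}
Let $\B=W\cQ W^*$ for a unitary $W\in\cQ\otimes\cR$, and let $\gamma,\gamma'\in G$. Then $\kappa_\B(\gamma',\gamma\theta_j)\to0$.
\end{lemma}
\begin{proof}
After composing with $\gamma^{-1}$ we may assume $\gamma=\Id$. On $\cQ\otimes\cR$ we have $\theta_j\to\Id$ pointwise in $\norm\cdot_2$. So
\[
\kappa_\B(\Id,\theta_j)\le\kappa_\cQ(\Id,\theta_j)+2\norm{\theta_j(W)-W}_2\longrightarrow0.
\]
Choose convex combinations $c_j=\sum_l\mu_lw_l\theta_j(w_l)^*$ with $\norm{c_j}_2\to0$. Here the weights $\mu_l$ and the unitaries $w_l\in\B$ depend on $j$. Let $a$ be the element of minimal norm for the pair $(\gamma',\Id)$, and let the convex combination $\sum_k\lambda_k\gamma'(u_k)u_k^*$ be within $\varepsilon$ of $a$. For large $j$, the convex combination $\sum_{k,l}\lambda_k\mu_l\,\gamma'(w_lu_k)\theta_j(w_lu_k)^*$ is within $2\varepsilon$ of
\[
\sum\nolimits_l\mu_l\gamma'(w_l)\,a\,\theta_j(w_l)^*=ac_j.
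\]
Since $\norm a\le1$, the claim follows.
\end{proof}

Given a finite partition of unity $(e_v)$ by projections in $\cQ\otimes\cR$, and trace preserving homomorphisms $\alpha,\beta:\cQ\otimes\cR\to\tQ$, define $d(\alpha,\beta)\in[0,1]$ by
\begin{equation}\label{eq:metric}
d(\alpha,\beta)^2:=\tfrac12\sum_v\norm{\alpha(e_v)-\beta(e_v)}_2^2=1-\sum_v\tau\bigl(\alpha(e_v)\beta(e_v)\bigr)=1-\norm[\Big]{\sum_v\alpha(e_v)\beta(e_v)}_2^2.
\end{equation}
This pseudometric grows when the partition is refined. It is unchanged when $\alpha$ and $\beta$ are composed with the same element of $G$.

Fix elements $x_i\in\M$ such that the vectors $x_i\xi_\varphi$ are total in $L^2(\M)$. Put $\varepsilon_k:=2^{-k-2}$, so that $\sum_{j>k}\varepsilon_j=\varepsilon_k$.

\begin{lemma}\label{lem:tree}
There are finite sets $X_k$ with at least two points, partitions of unity $(e_v)_{v\in I_k}$ in $\cQ\otimes\cR$ indexed by $I_k:=X_1\times\dots\times X_k$, and automorphisms $\gamma_v\in G$, with the following properties. Here $v^-$ is the word $v$ without its last letter, $\gamma_\varnothing:=\Id$, and $d_k$ is the pseudometric of the $k$-th partition. For all $k\ge1$ and $v\in I_k$:
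\begin{enumerate}
\item $e_v=\sum_{i\in X_{k+1}}e_{(v,i)}$.
\item $d_k(\gamma_v,\gamma_{v^-})\le\varepsilon_k$, and $\norm{\gamma_v(x_i)-\gamma_{v^-}(x_i)}_{\tilde\varphi}\le\varepsilon_k$ for $i\le k$.
\item $d_{k+1}(\gamma_v,\gamma_w)\ge1-\varepsilon_k$ for all $w\in I_k$ with $w\neq v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by induction and maintain one more property. For some $m$, the $k$-th partition lies in $\cQ\otimes\cR_m$ and commutes with $\B:=W\cQ W^*$ for a unitary $W\in\cQ\otimes\cR_m$. We start with the diagonal projections of $\cR_1$ and $W=\one$.

Suppose that the $k$-th partition and the automorphisms on $I_{k-1}$ are given. Choose the automorphisms $\gamma_v:=\gamma_{v^-}\theta_j$, $v\in I_k$, one after the other, each with a sufficiently large $j$. By Lemma~\ref{lem:kappa} we can achieve both property~2 and
\[
\sum\nolimits_{v\ne w}\kappa_\B(\gamma_v,\gamma_w)^2<\varepsilon_k.
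\]
Apply the minimal norm argument to the direct sum over all pairs $v\ne w$, and approximate the convex weights by dyadic rationals. This gives unitaries $u_1,\dots,u_n\in\B$, where $n=2^r\ge2$, such that
\[
\norm{c_{v,w}}_2^2<\varepsilon_k\quad\text{for all }v\ne w,\qquad c_{v,w}:=\tfrac1n\sum\nolimits_l\gamma_v(u_l)^*\gamma_w(u_l).
\]
Identify the next $r$ tensor factors of $\cR$ with $M_n$. Let $E_l\in M_n$ be the projections onto the standard basis and $f_i\in M_n$ those onto the Fourier basis, so that $f_iE_lf_i=f_i/n$. Put $U:=\sum_lu_lE_l$ and $g_i:=Uf_iU^*$. All elements of $G$ fix $M_n$, and therefore
\[
\sum\nolimits_i\gamma_v(g_i)\gamma_w(g_i)=\gamma_v(U)\Bigl(\sum\nolimits_if_i\,\gamma_v(U)^*\gamma_w(U)\,f_i\Bigr)\gamma_w(U)^*=\gamma_v(U)\,c_{v,w}\,\gamma_w(U)^*.
\]
The unitary $U$ commutes with each $e_v$. So the projections $e_{(v,i)}:=e_vg_i=Ue_vf_iU^*$ form a partition with property~1, and they commute with $(UW)\cQ(UW)^*$. This partition refines $(g_i)$, so \eqref{eq:metric} gives property~3.
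\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Take the deformation of Proposition~\ref{prop:deformation} and the data of Lemma~\ref{lem:tree}. Let $X:=\prod_kX_k$, and write $s|k\in I_k$ for the initial word of $s\in X$.

\emph{Step 1: The dilation.} By property~2, the isometries $x\xi_\varphi\mapsto\gamma_{s|k}(x)\xi_{\tilde\varphi}$ converge strongly as $k\to\infty$, uniformly in $s$. So $\gamma_{s|k}(x)$ converges $^*$-strongly for each $x\in\M$. The limit defines a state preserving modular homomorphism $\beta_s:\M\to\tM$, and $s\mapsto\beta_s(x)$ is strongly continuous.

Summing property~2 gives $d_{k+1}(\beta_s,\gamma_{s|k})\le\varepsilon_k$ for $k\ge0$. If $s$ and $t$ first differ at position $m$, this estimate and property~3 yield
\begin{equation}\label{eq:nearfar}
d_m(\beta_s,\beta_t)\le2^{-m},\qquad\lim_{k\to\infty}d_k(\beta_s,\beta_t)=1.
\end{equation}

The projections $e_v$ generate an abelian subalgebra $\cA\cong L^\infty(X,\mu)$ of the centralizer of $\M\otimes\cD$, where $\mu$ gives mass $\tau(e_v)$ to the cylinder of $v$. Put $\cC:=\cD\otimes\tM$ and $\psi:=\rho\otimes\tilde\varphi$, and define
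\[
\Gamma(x):=\bigl(s\mapsto\beta_s(x)\bigr)\in\cA\otimes\tM\subseteq\M\otimes\cC.
\]
Since $\tilde\varphi\circ\beta_s=\varphi$, this is a dilation with $T=\varphi(\cdot)\one$. It is modular, because each $\beta_s$ is modular and $\cA$ lies in the centralizer. For finite $\M$ and tracial $\varphi$, the state $\psi$ is tracial.

\emph{Step 2: The joint law of the outcomes.} For a coupling $\omega=\omega_\eta$, let $\nu_\omega$ be the probability measure on $X\times X$ with
\[
\nu_\omega\{s|k=v,\ t|k=w\}=\scal{e_v\overline{e_w}\,(\eta\otimes\xi_\rho),\,\eta\otimes\xi_\rho}.
\]
Put $\Xi:=\eta\otimes\xi_\psi\otimes\xi_\rho$ and $\Omega:=\xi_{\tilde\varphi}\otimes\xi_\rho$. For $a,b\in\M\otimes\cD$ we have
\begin{equation}\label{eq:mixture}
\scal[\big]{(\Gamma\otimes\Id)(a)\,\overline{(\Gamma\otimes\Id)(b)}\;\Xi,\,\Xi}=\int\scal[\big]{\beta_s(a)\overline{\beta_t(b)}\,\Omega,\,\Omega}\,d\nu_\omega(s,t).
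\end{equation}
Indeed, if $\beta_s$ is replaced by $\gamma_{s|k}$ on both sides, this is the definition of $\nu_\omega$. The identity passes to the limit by the uniform convergence in Step~1. Take $a=b=e_v$ and sum over $v\in I_k$. By \eqref{eq:metric} we obtain
\begin{equation}\label{eq:chain}
\nu_{\omega\circ\TD}\{s|k\ne t|k\}=\int d_k(\beta_s,\beta_t)^2\,d\nu_\omega(s,t).
\end{equation}

\emph{Step 3: $\Gamma$ is asymptotically complete.} The metric $r(s,t):=\sum_{k\ge1}2^{-k-1}\one_{\{s|k\ne t|k\}}$ induces the topology of $X$. If $s$ and $t$ first differ at position $m$, then $r(s,t)=2^{-m}$, and \eqref{eq:nearfar} gives
\[
\sum\nolimits_k2^{-k-1}d_k(\beta_s,\beta_t)^2\le\tfrac12\cdot4^{-m}+2^{-m-1}\le\tfrac34\,r(s,t).
\]
Let $\nu_n$ be the measure that belongs to $\omega\circ\TD^n$. By \eqref{eq:chain} we get $\int r\,d\nu_n\le(\frac34)^n$. For $x,y\in\M$, formula \eqref{eq:mixture} reads
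\[
\omega\bigl(\TD^{n+1}(x\otimes\bar y)\bigr)=\int\tilde\varphi_\Delta\bigl(\beta_s(x)\otimes\overline{\beta_t(y)}\bigr)\,d\nu_n(s,t).
\]
The integrand is continuous on the compact space $X\times X$. For $s=t$ it equals $\varphi_\Delta(x\otimes\bar y)$ by Lemma~\ref{lem:modular}. Hence $\omega\circ\TD^n\to\varphi_\Delta$ pointwise, and Theorem~\ref{thm:pointwise} applies.

\emph{Step 4: Independent copies never couple.} The positive contractions
\[
h_k:=(\Id\otimes\omega_{\xi_\rho})\Bigl(\sum\nolimits_{v\in I_k}e_v\overline{e_v}\Bigr)\in\hM
\]
decrease to an element $h$ with $\omega(h)=\nu_\omega\{s=t\}$ for every coupling $\omega$. Letting $k\to\infty$ in \eqref{eq:chain} and using \eqref{eq:nearfar}, we find $\TD(h)=h$. Since the $e_v$ lie in the centralizer, $\varphi_\Delta(h)=1$, and so $h\ge p_\Delta$. Thus $\TD^n(p_\Delta)\le h$ for all $n$.

It remains to show $(\varphi\otimes\varphi')(h)=0$. Choose distinct points $s_1,\dots,s_N\in X$. The element $(\varphi\otimes\Id)(e_v)$ lies in the centralizer of $\rho$. It is the image of $\frac1N\sum_i\beta_{s_i}(e_v)$ under the conditional expectation $\tilde\varphi\otimes\Id$. Consequently
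\[
(\varphi\otimes\varphi')(h_k)=\sum_{v\in I_k}\norm{(\varphi\otimes\Id)(e_v)}_2^2\le\frac1{N^2}\sum_{i,j}\bigl(1-d_k(\beta_{s_i},\beta_{s_j})^2\bigr).
\]
By \eqref{eq:nearfar} the right hand side tends to $1/N$. As $X$ is infinite, $N$ is arbitrary.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{A Commutative Example}

Let $\M=L^\infty[0,1]$ with Lebesgue measure. A coupling is a probability measure on the square with absolutely continuous marginals, and its value at $p_\Delta$ is the mass of the diagonal. Consider the random map $s\mapsto(s+c)/2$, where $c\in\{0,1\}$ is a fair coin. Two trajectories with the same coins halve their distance in each step. So the dilation is asymptotically complete, but distinct trajectories never meet. This is the model for Section~\ref{sec:never}.

By Theorem~\ref{thm:main}, this behavior is impossible as soon as the stationary measure has an atom. In that case every asymptotically complete system coalesces almost surely, for every initial coupling with absolutely continuous marginals.

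\subsection{Non-Commutative Examples}

Among factors with separable predual, the equivalence of Theorem~\ref{thm:main} holds exactly for those of type~I and for the amplifications of $\mathrm{II}_1$ factors with property~(T). For a $\mathrm{II}_1$ factor such as $L(SL_3(\mathbb Z))$, the diagonal state is singular on $\M\otimes\M'$. Nevertheless, under each asymptotically complete modular dilation the product state evolves to the diagonal state in norm.

The last two examples concern the hypotheses of Theorem~\ref{thm:main}.

\begin{expl}
The word ``modular'' cannot be deleted from condition (a) or (d). Let $\M=M_2$ with the normalized trace $\varphi$. Let $\cC=M_2\otimes M_2$, and let $\psi$ have the density $\frac14(\one+c\,\sigma_3\otimes\sigma_3)$ with $0<c<1$. The dilation $\Gamma(x):=\one\otimes(x\otimes\one)$ is asymptotically complete. We have $\TD=\omega_0(\cdot)\one$ for a coupling $\omega_0$, so the fixed space is trivial. But
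\[
\omega_0(\sigma_1\otimes\overline{\sigma_1})=\sqrt{1-c^2}\ne1=\varphi_\Delta(\sigma_1\otimes\overline{\sigma_1}),
\]
and hence $\TD$ is not successful.
\end{expl}

\begin{expl}
Separability cannot be dropped from part~2. Every tracial algebra with separable predual embeds into a $\mathrm{II}_1$ factor with property~(T) \cite{CDI}, and algebras with property~(T) have separable predual \cite{PP}. So there is a strictly increasing chain $(\cN_\alpha)_{\alpha<\omega_1}$ of $\mathrm{II}_1$ factors with property~(T). Its union $\M$ is a $\mathrm{II}_1$ factor with non-separable predual, and thus has no Kazhdan corner.

Let $(\chi_i)$ be an almost central \emph{sequence} for $\M$. Any sequence of unitaries $u_i\in\M$ lies in a single $\cN_\alpha$, so $\norm{u_i\chi_i-\chi_iu_i}\to0$. Hence $\sup_u\norm{u\chi_i-\chi_iu}\to0$, and by averaging over $u$ the distance from $\chi_i$ to the central vectors tends to zero. The proof of Lemma~\ref{lem:corner} uses property~(T) only for sequences. Therefore the conclusion of part~1 holds for $\M$.
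\end{expl}

\end{document}
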